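\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\A{{\cal A}}\def\K{{\cal K}}\def\L{{\cal L}}\def\M{{\cal M}}
\def\C{{\cal C}}\def\D{{\cal D}}\def\G{{\cal G}}\def\H{{\cal H}}
\def\S{{\cal S}}\def\T{{\cal T}}\def\Z{{\cal Z}}
\def\bF{{\mathbb F}}
\def\CDYB{\mathrm{CDYB}}
\def\tr{\mathrm{tr}\,}

\begin{document}

\begin{center}
{\large\bf On the exact range of the Dirac reduction\\ of dynamical $r$-matrices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Dirac reduction of Feh\'er, G\'abor and Pusztai turns dynamical $r$-matrices for a pair $\L\subset\A$ into ones for $\K\subset\A$, provided that $\K\subset\L$ has an invariant complement giving second class constraints. We replace these hypotheses by a necessary and sufficient condition on the pair $\K\subset\L$, which amounts to linear algebra at a generic point of $\K^*$. When the condition holds, all reductions are obtained from a linear system of equations, and each of them is a bijection on germs of solutions. When it fails, no formula of the Dirac form preserves the solutions, and there is an equivariant map on $\L^*$ whose Yang-Baxter tensor is not reproduced by any equivariant map on an open part of $\K^*$. Examples without an invariant complement are given, and the sufficiency of curved constraints is also proved for Poisson-Lie groups.
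\end{abstract}

\section{Introduction}

The classical dynamical Yang-Baxter equation (CDYBE) arose in conformal field theory \cite{Fel} and received its Poisson geometric meaning in \cite{EV}. Let $\L\subset\A$ be finite dimensional Lie algebras over $\bF=\mathbb R$ or $\mathbb C$; all maps will be smooth or holomorphic, respectively. A dot stands for the action on a module. Thus $(x\cdot\lambda)(y)=\lambda([y,x])$ is the coadjoint action, and we write $\L_\lambda$ for the stabilizer of $\lambda\in\L^*$. A map $F$ from an open subset of $\L^*$ to an $\L$-module is {\em equivariant} if $\partial_{x\cdot\lambda}F(\lambda)=x\cdot F(\lambda)$ for all $x\in\L$. For $r$ with values in $\A\wedge\A$, put
\begin{equation}\label{cdyb}
\CDYB(r):=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]+L_a\wedge\frac{\partial r}{\partial\lambda_a}.
\end{equation}
Here $L_a$ and $L^a$ are dual bases of $\L$ and $\L^*$, $\lambda_a=\lambda(L_a)$, and repeated indices are summed. We use $x\wedge y=x\otimes y-y\otimes x$, and $x\wedge t=x_1t_{23}+\hbox{cycl.\ perm.}$ for $t\in\A\wedge\A$. An equivariant $r$ is a {\em dynamical $r$-matrix} for $\L\subset\A$ if $\CDYB(r)$ is an $\A$-invariant constant. This covers the solutions of the CDYBE with a constant invariant symmetric part, since that part only contributes an invariant constant.

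Let $\K\subset\L$ be a subalgebra. Proposition 1 of Feh\'er, G\'abor and Pusztai \cite{FGP} assumes that
\begin{equation}\label{old}
\L=\K\oplus\M,\qquad[\K,\M]\subset\M,\qquad
\C_{\alpha\beta}(\kappa):=-\kappa([M_\alpha,M_\beta])\ \hbox{is invertible},
\end{equation}
where $M_\alpha$ is a basis of $\M$ and $\kappa\in\K^*$ is extended by zero on $\M$. It states that
\begin{equation}\label{oldr}
r^*(\kappa)=r(\kappa)+(\C^{-1})^{\alpha\beta}(\kappa)M_\alpha\otimes M_\beta
\end{equation}
satisfies $\CDYB(r^*)=\CDYB(r)$ for every equivariant $r$. The case of a Cartan subalgebra goes back to \cite{EV}, and the case $r=0$ was also found by Xu \cite{Xu}. The result was reproved in \cite{EE}, extended to Poisson-Lie groups in \cite{EEM,F}, and quantized in \cite{EE,AC}. These versions all retain (\ref{old}) or its Poisson-Lie analogue.

We shall determine exactly the pairs $\K\subset\L$ for which such a theorem is true. The idea is to replace the linear embedding $\K^*\to\L^*$ by an arbitrary equivariant map $s$, and to look for $r^*$ in the form $r\circ s+\D$. We prove that this can be done if and only if, for generic $\kappa\in\K^*$, there exist $\lambda\in\L^*$ and $a\in\K$ such that
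\begin{equation}\label{star}
\L_\lambda=\K_\kappa,\qquad[a,\K_\kappa]=0,\qquad\lambda\vert_\K=\kappa+a\cdot\kappa .
\end{equation}
The hypotheses (\ref{old}) correspond to $\lambda=\kappa$, $a=0$. Solutions with $a=0$ give Dirac reductions by constraints that are in general nonlinear. There are also pairs for which $a\neq0$ cannot be avoided.

Section 2 contains the geometric preparations. In Section 3 we construct all reductions and show that they are invertible. Section 4 establishes their exact range. Examples follow in Section 5 and the Poisson-Lie case in Section 6, while Section 7 comments on the literature and on what remains open.

The central result is Theorem \ref{t4}, which proves the criterion (\ref{star}). It should be read together with Theorem \ref{t1}, which contains Proposition 1 of \cite{FGP}, and with its converse, Theorem \ref{t3}.

\section{Geometric preparations}

Let $p:\L^*\to\K^*$ be the restriction map, $V\subset\K^*$ an open set, and $G$ the simply connected group of $\L$. Tangent vectors of $P:=V\times G$ are written as $(v,y)\in\K^*\oplus\L$, by left trivialization. The differential of a function $F$ on $P$ then has components $\nabla F\in\K$ and $F'\in\L^*$. With any map $\D=\D^{ab}L_a\otimes L_b:V\to\L\wedge\L$ we associate the bracket
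\begin{equation}\label{pb}
\{F,H\}=F'(\nabla H)-H'(\nabla F)-\kappa([\nabla F,\nabla H])+\D(F',H').
\end{equation}
This is the one-sided version of the groupoid bracket of \cite{EV,FGP}. {\em It satisfies the Jacobi identity if and only if $\D$ is equivariant and $\CDYB(\D)=0$}; see Proposition 2.1 in \cite{Xu} or in \cite{F}. Putting $\D^\sharp\xi:=\xi(L_a)\D^{ab}L_b$, the vector field $X_H=\{\,\cdot\,,H\}$ is
\begin{equation}\label{ham}
X_H=(-pH'-(\nabla H)\cdot\kappa,\ \nabla H-\D^\sharp H').
\end{equation}
In particular, the function $\kappa(k)$, $k\in\K$, generates $(-k\cdot\kappa,k)$. Any $G$-invariant bracket with this last property has the form (\ref{pb}).

Here $G$ acts on $P$ by left multiplication, and we denote by $x_P$ the generator of $x\in\L$. For a map $s:V\to\L^*$, set
$$s_x(\kappa):=s(\kappa)(x),\qquad \mu_x(\kappa,g):=s(\kappa)(g^{-1}\cdot x).$$

\begin{lemma}\label{l1}
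One has $X_{\mu_x}=x_P$ for all $x\in\L$ at the points $(\kappa,g)$ if and only if $s$ satisfies the $\K$-equivariance condition at $\kappa$ and
\begin{equation}\label{R}
x=\nabla s_x(\kappa)+\D^\sharp(\kappa)(x\cdot s(\kappa))\qquad\forall x\in\L .
\end{equation}
\end{lemma}

\begin{proof}
By $G$-invariance we may take $g=1$. Then $\nabla\mu_x=\nabla s_x$ and $\mu_x'=-x\cdot s$. The second component of (\ref{ham}) is the right hand side of (\ref{R}). The first component, evaluated on $k\in\K$, is $(\partial_{k\cdot\kappa}s-k\cdot s)(x)$.
\end{proof}

The transpose of (\ref{R}) reads
\begin{equation}\label{Rt}
\xi=\partial_{p\xi}s+(\D^\sharp\xi)\cdot s\qquad\forall\xi\in\L^* .
\end{equation}
We also need to extend equivariant maps from transversals.

\begin{lemma}\label{l2}
Let $\G$ be a Lie algebra, $W$ a finite dimensional $\G$-module, and $j:\Sigma\to\G^*$, $F:\Sigma\to W$ maps on a manifold $\Sigma$. Suppose that near $\sigma_0\in\Sigma$
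\begin{itemize}
\item[(a)] $dj(T_\sigma\Sigma)+\G\cdot j(\sigma)=\G^*$;
\item[(b)] $dj(v)=x\cdot j(\sigma)$ implies $dF(v)=x\cdot F(\sigma)$.
\end{itemize}
Then there is a unique equivariant germ $\hat F$ at $j(\sigma_0)$ with $\hat F\circ j=F$.

If $\Sigma$ is open in $\H^*$ for a subalgebra $\H\subset\G$, and $j$ is $\H$-equivariant and satisfies (a), then $\G_{j(\sigma)}=\H_\sigma$ and (b) holds for every $\H$-equivariant $F$.
\end{lemma}

\begin{proof}
Let $g$ vary near the identity in the group of $\G$. By (a), the map $(g,\sigma)\mapsto g\cdot j(\sigma)$ is a submersion. By (b), $g\cdot F(\sigma)$ is locally constant on its fibres. Hence $\hat F(g\cdot j(\sigma)):=g\cdot F(\sigma)$ defines an equivariant germ, and equivariance forces this formula.

In the second situation, the surjection $(v,x)\mapsto dj(v)-x\cdot j(\sigma)$ from $\H^*\oplus\G$ to $\G^*$ has a kernel of dimension $\dim\H$. This kernel contains the pairs $(k\cdot\sigma,k)$, $k\in\H$, so it consists of them. Both assertions follow.
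\end{proof}

\section{Reductions and their action on $r$-matrices}

Take arbitrary maps $s:V\to\L^*$ and $\D:V\to\L\wedge\L$. For an $\L$-equivariant $r$ with values in $\A\wedge\A$, defined near $s(V)$, set
\begin{equation}\label{rstar}
r^*:=r\circ s+\D .
\end{equation}
For $t\in\A\wedge\A$, the part of the quadratic terms of $\CDYB(t+\D)$ that is bilinear in $t$ and $\D$ equals
\begin{equation}\label{cross}
[\D_{12}+\D_{13},t_{23}]+\hbox{cycl.\ perm.}=\D^{ab}L_a\wedge(L_b\cdot t).
\end{equation}
When $t=r(s)$, equivariance turns $L_b\cdot t$ into $\partial_{L_b\cdot s}r$. Together with the chain rule this gives
\begin{equation}\label{id}
\CDYB(r^*)=\CDYB(r)\circ s+\CDYB(\D)+L_a\wedge(\partial_{E^a}r)\circ s .
\end{equation}
The $E^a(\kappa)\in\L^*$ are defined, using a basis $K_i$ of $\K$, by
\begin{equation}\label{E}
E:=L_a\otimes E^a:=K_i\otimes\frac{\partial s}{\partial\kappa_i}+\D^{ab}L_a\otimes(L_b\cdot s)-L_a\otimes L^a .
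\end{equation}
As an operator on $\L$, $E(x)=\nabla s_x+\D^\sharp(x\cdot s)-x$. Thus $E=0$ is exactly (\ref{R}).

We therefore call $(s,\D)$ a {\em reduction from $\L$ to $\K$ over $V$} if $s$ and $\D$ are $\K$-equivariant, $\CDYB(\D)=0$, and (\ref{R}) holds on $V$. By Lemma \ref{l1}, this means that (\ref{pb}) is a Poisson bracket for which $\mu$ is a momentum map of the $G$-action.

\begin{theorem}\label{t1}
Let $(s,\D)$ be a reduction and $\A\supset\L$ any Lie algebra. Then $\L_{s(\kappa)}=\K_\kappa$ on $V$. For every equivariant $r$, the map $r^*$ in (\ref{rstar}) is equivariant and
$$\CDYB(r^*)=\CDYB(r)\circ s .$$
For each $\kappa_0\in V$, the assignment $r\mapsto r^*$ is a bijection from the $\L$-equivariant germs at $s(\kappa_0)$ to the $\K$-equivariant germs at $\kappa_0$. It restricts to a bijection between the germs of dynamical $r$-matrices with any prescribed invariant constant.
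\end{theorem}

\begin{proof}
The equivariance of $r^*$ is clear, and the equality follows from (\ref{id}). By (\ref{Rt}), $j=s$ satisfies condition (a) of Lemma \ref{l2}. That lemma gives $\L_{s(\kappa)}=\K_\kappa$. It also shows that, for every equivariant germ $r^*$, there is a unique equivariant germ $r$ with $r\circ s=r^*-\D$. Finally, if $\varphi$ is invariant, then $\CDYB(r)-\varphi$ is equivariant. By uniqueness it vanishes as a germ if and only if its composition with $s$ does.
\end{proof}

The definition of a reduction involves the nonlinear equation $\CDYB(\D)=0$. The next theorem replaces it by linear equations and an open condition. We write
$$\nu(\kappa):=p\,s(\kappa)-\kappa .$$

\begin{theorem}\label{t2}
Let $s:V\to\L^*$ be $\K$-equivariant and let $\beta$ be a closed $2$-form on $V$ such that
\begin{equation}\label{lin}
\beta(k\cdot\kappa,v)=(\partial_v\nu)(k)\qquad\forall k\in\K,\ v\in\K^* .
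\end{equation}
Then the set where $\L_{s(\kappa)}=\K_\kappa$ is open. Over this set $(s,\D)$ is a reduction, where $y=\D^\sharp\xi$ is the unique solution of
\begin{equation}\label{solve}
y\cdot s=\xi-\partial_{p\xi}s,\qquad(\partial_vs)(y)=\beta(v,p\xi)\quad\forall v\in\K^* .
\end{equation}
Every reduction arises in this way from exactly one pair $(s,\beta)$.
\end{theorem}

\begin{proof}
Consider the closed $G$-invariant form $\Omega:=-d\langle s,g^{-1}dg\rangle+\beta$ on $P$. Explicitly,
\begin{equation}\label{Om}
\Omega((v,y),(w,z))=(\partial_ws)(y)-(\partial_vs)(z)+s([y,z])+\beta(v,w).
\end{equation}
For any $\beta$ this gives $\iota_{x_P}\Omega=d\mu_x$. For equivariant $s$, it also shows that (\ref{lin}) is equivalent to
\begin{equation}\label{Omk}
\Omega((-k\cdot\kappa,k),(w,z))=w(k)\qquad\forall k\in\K .
\end{equation}

Suppose that $\L_{s(\kappa)}=\K_\kappa$ and that $(v,y)$ is in the kernel of $\Omega$ over $\kappa$. Then $v=0$ by (\ref{Omk}). Pairing with $(0,z)$ gives $y\in\L_{s(\kappa)}=\K_\kappa$. Thus $(0,y)=(-y\cdot\kappa,y)$, and (\ref{Omk}) yields $y=0$. So $\Omega$ is nondegenerate over $\kappa$.

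On the open set where $\Omega$ is nondegenerate, define a Poisson bracket by $\iota_{X_H}\Omega=dH$. It is $G$-invariant, and by (\ref{Omk}) it has the form (\ref{pb}) for some $\D$. The Jacobi identity makes $\D$ equivariant with $\CDYB(\D)=0$. Lemma \ref{l1} gives (\ref{R}). Hence $(s,\D)$ is a reduction there, and by Theorem \ref{t1} this open set is exactly the set where $\L_{s(\kappa)}=\K_\kappa$. Inserting (\ref{ham}), with $\nabla H=0$ and $H'=\xi$, into $\iota_{X_H}\Omega=dH$ produces (\ref{solve}). The solution is unique by (\ref{R}).

Conversely, let $(s,\D)$ be a reduction. The vectors (\ref{ham}) include all $x_P$, and their first components fill $\K^*$. So the bracket is nondegenerate. Its symplectic form $\Omega$ satisfies $\iota_{x_P}\Omega=d\mu_x$. Consequently $\Omega+d\langle s,g^{-1}dg\rangle$ is closed and annihilated by every $x_P$, which means that it is a closed form $\beta$ on $V$. Equation (\ref{Omk}) holds by (\ref{ham}), whence (\ref{lin}). The second equation in (\ref{solve}) shows that $\beta$ is unique.
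\end{proof}

Two special cases will be used. First, an equivariant map $a:V\to\K$ may be viewed as an invariant $1$-form on $V$. Cartan's formula gives $\iota_{k\cdot\kappa}da=-d((k\cdot\kappa)(a))=d((a\cdot\kappa)(k))$. Therefore
\begin{equation}\label{da}
\beta=da\ \hbox{ solves (\ref{lin}) whenever }\ p\,s(\kappa)=\kappa+a(\kappa)\cdot\kappa .
\end{equation}

Second, we say that a reduction is of {\em Dirac type} if $p\circ s=\mathrm{id}$ and $\beta=0$. For any equivariant section $s$ of $p$, the differentials of the constraints that define $s(V)$ span
$$\M_\kappa:=\{x\in\L\mid\nabla s_x(\kappa)=0\},$$
which is a complement of $\K$ depending on $\kappa$. Since $\K\cdot s$ is tangent to $s(V)$, we have $s([\K,\M_\kappa])=0$. Choose a basis $M_\alpha$ of $\M_\kappa$ and put $\C_{\alpha\beta}:=-s([M_\alpha,M_\beta])$. Then $\L_{s(\kappa)}=\K_\kappa\oplus\ker\C$, so the constraints are second class precisely when $\L_{s(\kappa)}=\K_\kappa$. In that case (\ref{solve}) shows that $\D\in\M_\kappa\wedge\M_\kappa$, and (\ref{R}) for $x\in\M_\kappa$ gives Dirac's formula
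\begin{equation}\label{dirac}
r^*(\kappa)=r(s(\kappa))+(\C^{-1})^{\alpha\beta}(\kappa)\,M_\alpha(\kappa)\otimes M_\beta(\kappa).
\end{equation}
If $s$ is linear, this is (\ref{oldr}).

\section{The exact range of the reduction}

We first show that our notion of reduction cannot be widened. Part (i) below concerns formulas of the shape (\ref{rstar}). Part (ii) makes no assumption about how $r^*$ is produced.

\begin{theorem}\label{t3}
(i) Let $s:V\to\L^*$ and $\D:V\to\L\wedge\L$ be any maps. Suppose that, for every $\A\supset\L$ and every dynamical $r$-matrix $r:\L^*\to\A\wedge\A$, the map $r\circ s+\D$ is a dynamical $r$-matrix for $\K\subset\A$ with the same constant. Then $(s,\D)$ is a reduction.

(ii) For each $\L$ there are a Lie algebra $\A_0\supset\L$ and a linear equivariant map $r_0:\L^*\to\A_0\wedge\A_0$, with $\CDYB(r_0)$ constant, having the following property. For any $\K\subset\L$ and $\kappa_0\in\K^*$, a $\K$-equivariant germ $r^*$ at $\kappa_0$ with $\CDYB(r^*)=\CDYB(r_0)$ exists if and only if a reduction exists near $\kappa_0$.
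\end{theorem}

\begin{proof}[Proof of (i)]
We may assume $\L\neq0$. Taking $r=0$ shows that $\D$ is equivariant and $\CDYB(\D)=0$.

Further test solutions are gauge transforms of zero, in the sense of \cite{EV,ES}. Let $W$ be an $\L$-module, regarded as an Abelian ideal of $\A=\L\ltimes W$, and let $w:\L^*\to W$ be equivariant. Write $w^a=\partial w/\partial\lambda_a$. Consider the bracket (\ref{pb}) for the pair $\L\subset\A$ with zero $r$-matrix, and substitute $g\mapsto g\exp w(\lambda)$. Using $e^{-w}L_ae^w=L_a+L_a\cdot w$ and $L_a\cdot w=\lambda([L_b,L_a])w^b$, one finds that the bracket keeps its form, with the $r$-matrix
\begin{equation}\label{rw}
r_w=L_a\wedge w^a+\lambda([L_a,L_b])\,w^a\otimes w^b .
\end{equation}
Hence $r_w$ is equivariant and $\CDYB(r_w)=0$.

Take $W=S^2\L^*$ and $w=\lambda^2/2$. The $\L\wedge W$ component of $r_w\circ s+\D$ is $L_a\wedge(L^as)$, and its equivariance forces that of $s$. The last term of (\ref{id}) must vanish. Its component with two factors in $\L$ gives $(L_a\wedge L_b)\otimes E^aL^b=0$, that is, $E(x)\wedge x=0$ for all $x\in\L$. Thus $E=e(\kappa)\,\mathrm{id}$ for a scalar function $e$.

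It follows that $e\,L_a\wedge\partial r/\partial\lambda_a$ vanishes at $s(\kappa)$ for every dynamical $r$-matrix $r$ on $\L^*$. If $\L$ is not Abelian, take $W=\L^*$ and $w=\lambda$, for which $L_a\wedge\partial r_w/\partial\lambda_a$ is a nonzero constant. If $\L$ is Abelian, take $\A=\L\oplus\bF u\oplus\bF u'$ Abelian and $r=\lambda_1\,u\wedge u'$. In both cases $e=0$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $W$ be the direct sum of $m=\dim\L+1$ copies of $\L^*\oplus\bF z$, with $z$ invariant, and label the copies by $j$. Put
$$\A_0:=\L\ltimes W,\qquad r_0(\lambda):=\sum_j\lambda^{(j)}\wedge z^{(j)} .$$
As $W$ is Abelian, $\CDYB(r_0)=\sum_jL_a\wedge(L^{a(j)}\wedge z^{(j)})$ is constant. If a reduction exists, Theorem \ref{t1} supplies $r^*$.

Conversely, let $r^*$ be given. The part of $r^*(\kappa_0)$ in $\sum_j\L\wedge z^{(j)}$ has the form $\sum_jX_j\wedge z^{(j)}$. The $m$ vectors $X_j\in\L$ are linearly dependent. So we can choose numbers $c_j,c_j'$ with $\sum c_j'X_j=0$ and $\sum c_jc_j'=1$. Define a homomorphism from $\A_0$ to $\bar\A:=\L\ltimes(\L^*\oplus\bF z)$ by the identity on $\L$, $\xi^{(j)}\mapsto c_j\xi$ and $z^{(j)}\mapsto c_j'z$. It sends $r^*$ to an equivariant map $\rho$ with
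\begin{equation}\label{rho}
\CDYB(\rho)=L_a\wedge(L^a\wedge z).
\end{equation}

Give $\L$, $\L^*$ and $z$ the bidegrees $(0,0)$, $(1,0)$ and $(0,1)$. Denote the components of $\rho$ of bidegree $(0,0)$, $(0,1)$ and $(1,1)$ by $\D$, $X\wedge z$ and $\tilde s\wedge z$. They are equivariant, and $X(\kappa_0)=0$ by construction. The $(0,0)$ part of (\ref{rho}) is $\CDYB(\D)=0$. In the $(1,1)$ part, the terms containing $X$ drop out at $\kappa_0$. By (\ref{cross}), what remains says that the tensor (\ref{E}) formed from $(\tilde s,\D)$ vanishes at $\kappa_0$.

We now correct $\tilde s$ so that this holds in a neighbourhood. Let $\tilde\mu_x$ be the functions built from $\tilde s$. By Lemma \ref{l1}, $X_{\tilde\mu_x}=x_P$ at the point $o=(\kappa_0,1)$. As in the proof of Theorem \ref{t2}, the Poisson bracket of $\D$ is then nondegenerate at $o$, hence near $o$. The fields $x_P$ preserve it, so near $o$ they have Hamiltonians $m_x$, which we normalize by $m_x(o)=\tilde\mu_x(o)$. These are linear in $x$, and $dm_x(o)=d\tilde\mu_x(o)$.

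Both $y_Pm_x$ and $m_{[x,y]}$ are Hamiltonians for $[y_P,x_P]=[x,y]_P$, and both equal $\tilde s(\kappa_0)([x,y])$ at $o$. They therefore coincide near $o$. This identity says that $m_x$ is the function $\mu_x$ built from $s(\kappa)(x):=m_x(\kappa,1)$. By Lemma \ref{l1}, $(s,\D)$ is a reduction near $\kappa_0$.
\end{proof}

The constant $\CDYB(r_0)$ is in general only $\L$-invariant. Proposition 1 of \cite{FGP} applies to all equivariant maps, including $r_0$. Thus part (ii) shows that its conclusion can hold for a pair $\K\subset\L$ only if a reduction exists. It remains to decide when that happens.

\begin{theorem}\label{t4}
For a pair $\K\subset\L$ the following are equivalent.
\begin{itemize}
\item[(1)] A reduction from $\L$ to $\K$ exists over some nonempty open subset of $\K^*$.
\item[(2)] A reduction exists near every point of a nonempty Zariski open subset of $\K^*$.
\item[(3)] The conditions (\ref{star}) have a solution $(\lambda,a)$ for every $\kappa$ in some nonempty open subset of $\K^*$.
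\end{itemize}
In this case the set in (3) can be taken Zariski open. A reduction of Dirac type exists if and only if (3) can be met with $a=0$.
\end{theorem}

\begin{proof}
Call $\kappa$ regular if $\dim\K_\kappa$ takes its minimal value $n$. The implication (2)$\Rightarrow$(1) is trivial.

\smallskip
(3)$\Rightarrow$(2). Consider the linear system for $(\lambda,a)$
\begin{equation}\label{sys}
\K_\kappa\cdot\lambda=0,\qquad[\K_\kappa,a]=0,\qquad p\lambda=\kappa+a\cdot\kappa .
\end{equation}
On a nonempty Zariski open set of regular points, $\K_\kappa$ has a basis rational in $\kappa$, and both the matrix and the augmented matrix of (\ref{sys}) have constant rank. By (3) the system is solvable there. After shrinking the set, its general solution is rational in $\kappa$ and affine in some parameters.

For a solution, $\L_\lambda=\K_\kappa$ holds exactly when the matrix $\lambda([L_a,L_b])$ has a nonzero minor of size $\dim\L-n$. By (3), one such minor is a nonzero rational function of $\kappa$ and the parameters. Fixing the parameters suitably, we obtain rational functions $\lambda(\kappa)$, $a(\kappa)$ that solve (\ref{star}) on a nonempty Zariski open set $U$ of regular points.

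Let $\kappa_0\in U$, and let $\Sigma$ be a small piece of an affine subspace through $\kappa_0$ complementary to $\K\cdot\kappa_0$. By regularity, $T_\sigma\Sigma\oplus\K\cdot\sigma=\K^*$ along $\Sigma$. Since $\K_\sigma$ fixes $\lambda(\sigma)$ and $a(\sigma)$, Lemma \ref{l2} extends $\lambda\vert_\Sigma$ and $a\vert_\Sigma$ to equivariant germs $s$ and $\hat a$. The equality $ps=\kappa+\hat a\cdot\kappa$ holds on $\Sigma$, hence near $\kappa_0$ by uniqueness. Now (\ref{da}) and Theorem \ref{t2} give a reduction near $\kappa_0$.

The same argument with $a=0$ gives a reduction of Dirac type. Conversely, such a reduction solves (\ref{star}) with $\lambda=s(\kappa)$ and $a=0$.

\smallskip
(1)$\Rightarrow$(3). Let the reduction correspond to $(s,\beta)$. We may assume that $V$ is convex and consists of regular points. Define $b_\kappa:\K^*\to\K$ by $w(b_\kappa v)=\beta_\kappa(v,w)$. Then (\ref{lin}) becomes
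\begin{equation}\label{b}
\partial_v\nu(\kappa)=(b_\kappa v)\cdot\kappa .
\end{equation}
Write $\T=\K_\kappa$ and let $\Z$ be its centralizer in $\K$. Neither changes when $\kappa$ is rescaled. By (\ref{lin}) and Cartan's formula $\beta$ is $\K$-invariant, so $b_\kappa$ is a map of $\T$-modules. Hence
\begin{equation}\label{fixed}
\T\cdot v=0\quad\Longrightarrow\quad\partial_v\nu(\kappa)\in\Z\cdot\kappa .
\end{equation}

We do not know that $\nu(\kappa)$ itself lies in $\Z\cdot\kappa$, and we get around this by moving the base point. Fix $\kappa_0\in V$. The point $\kappa_0+t\nu(\kappa_0)$ is regular for $t=0$, hence for all but finitely many $t$. Choose such a real $t>0$ so close to $1$ that $\kappa_0/t\in V$. For $\kappa$ near $\kappa_0/t$, set
$$\kappa'=\phi(\kappa):=\kappa+\nu(t\kappa).$$
The map $\phi$ is equivariant and takes regular values, so $\K_{\kappa'}=\T$. The image of $d\phi$ contains $\K\cdot\kappa'=\T^\perp=\K\cdot\kappa$, and $d\phi(v)-v\in\T^\perp$ by (\ref{b}). Thus $d\phi$ is onto, and the points $\kappa'$ fill an open set.

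We claim that $\lambda=s(\kappa)$ solves (\ref{star}) at $\kappa'$. Indeed, $\L_\lambda=\T=\K_{\kappa'}$ by Theorem \ref{t1}. Applying (\ref{fixed}) with $v=\kappa$ along the ray through $\kappa$ gives
$$p\lambda-\kappa'=\nu(\kappa)-\nu(t\kappa)=\int_t^1(\partial_\kappa\nu)(\tau\kappa)\,d\tau\ \in\ \Z\cdot\kappa .$$
For $z\in\Z$, the vector $v=z\cdot(t\kappa)$ is fixed by $\T$. Therefore $z\cdot\nu(t\kappa)=(\partial_v\nu)(t\kappa)\in\Z\cdot\kappa$, and so $\Z\cdot\kappa'\subset\Z\cdot\kappa$. Both spaces have dimension $\dim\Z-\dim(\Z\cap\T)$, so they are equal. Hence $p\lambda=\kappa'+a\cdot\kappa'$ with some $a\in\Z$, as required.
\end{proof}

\section{Examples}

If the stabilizer has an invariant complement, the criterion simplifies and also works at singular points. The affine slice in the next proof is the one familiar from Molino's linearization of transverse Poisson structures \cite{Mol}.

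\begin{proposition}\label{p1}
Let $\kappa_0\in\K^*$ and $\lambda_0\in\L^*$, and suppose that $\S:=\K_{\kappa_0}$ has an $\S$-invariant complement in $\L$. A reduction near $\kappa_0$ with $s(\kappa_0)=\lambda_0$ exists if and only if $\L_{\lambda_0}=\S$. If also $p\lambda_0=\kappa_0$, it can be chosen of Dirac type.
\end{proposition}

\begin{proof}
Necessity is part of Theorem \ref{t1}. For sufficiency, extend $\sigma\in\S^*$ by zero on the complement to get $\tilde\sigma\in\L^*$. The maps $j(\sigma)=\kappa_0+p\tilde\sigma$ and $F(\sigma)=\lambda_0+\tilde\sigma$ are $\S$-equivariant. Since $\K\cdot\kappa_0=\S^\perp$, condition (a) of Lemma \ref{l2} holds near $\sigma=0$. We obtain a $\K$-equivariant $s$ with $s\circ j=F$.

Now $\nu\circ j$ is the constant $p\lambda_0-\kappa_0$. So $\nu$ maps a neighbourhood of $\kappa_0$ into a single coadjoint orbit of $\K$. The symplectic form of this orbit satisfies $\omega(k\cdot\nu,\eta)=\eta(k)$ for tangent vectors $\eta$. Hence $\beta=\nu^*\omega$ is closed and solves (\ref{lin}), and Theorem \ref{t2} applies. If $p\lambda_0=\kappa_0$, then $\nu=0$ and $\beta=0$.
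\end{proof}

In particular, let $\K=\L_{\lambda_0}$ have an invariant complement in $\L$, and take $\kappa_0=0$. Then, for any $\A$, the germs of dynamical $r$-matrices at $\lambda_0$ are in bijection with those at the origin of $(\L_{\lambda_0})^*$.

\medskip\noindent{\bf Reductive $\L$.}
Let $\L$ be complex reductive and suppose that a reduction exists. By (\ref{Rt}) the set $G\cdot s(V)$ is open, so some $s(\kappa)$ is regular semisimple. Then $\K_\kappa=\L_{s(\kappa)}$ is a Cartan subalgebra $\H\subset\K$. The $\H$-invariant form $\kappa([\ ,\ ])$ is nondegenerate on $\K/\H$, so the roots of $\K$ come in opposite pairs. Thus $\K$ is reductive of maximal rank, and such subalgebras satisfy (\ref{old}). New pairs therefore occur only for non-reductive $\L$.

For instance, no reduction exists for $\K=\mathbb Ce\subset sl_2$ with $e$ nilpotent. Here $\L_\lambda=\K_\kappa$ is solvable for every $\kappa$, but it forces $\lambda(e)=0$. So the last condition in (\ref{star}) cannot be dropped.

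\medskip\noindent{\bf A Borel subalgebra of a parabolic one.}
Let $\L\subset gl_{2n}$ consist of the matrices $X=\left(\begin{smallmatrix}X_1&X_2\\0&X_3\end{smallmatrix}\right)$ with $n\times n$ blocks, $n\geq2$. Let $\K$ be the Borel subalgebra in which $X_1$ is upper and $X_3$ is lower triangular. A $\K$-invariant complement would be stable under the diagonal matrices and would therefore contain the matrix unit $E_{21}$. This is impossible, because $0\neq[E_{12},E_{21}]\in\K$. So (\ref{old}) fails.

Take $\Lambda$ diagonal with distinct entries and set $\lambda_0(X)=\tr X_2+\tr(\Lambda X_1)$. Then
$$\lambda_0([X,Y])=\tr X_2(Y_3-Y_1)+\tr X_1(Y_2+[Y_1,\Lambda])-\tr X_3Y_2 .$$
Letting $X$ and $Y$ run over $\L$, and then over $\K$, we see that $\L_{\lambda_0}$ and $\K_{p\lambda_0}$ both consist of the diagonal matrices with $Y_1=Y_3$. This subalgebra acts semisimply on $\L$. By Proposition \ref{p1} there is a reduction of Dirac type near $p\lambda_0$. Its section is necessarily nonlinear.

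\medskip\noindent{\bf A pair that requires $a\neq0$.}
Let $\L$ have the basis $e_1,\dots,e_5$ with nonzero brackets
$$[e_2,e_3]=e_3,\quad[e_2,e_4]=e_4,\quad[e_2,e_5]=2e_5,\quad[e_3,e_4]=e_5,\quad[e_1,e_4]=e_3,$$
and let $\K=\mathrm{span}\{e_1,e_2,e_3\}$. As $e_1$ is central in $\K$, every equivariant $s$ satisfies $e_1\cdot s=0$, hence $s(e_3)=0$. Thus $p$ has no equivariant section on any open set, and no reduction of Dirac type exists.

Nevertheless, write $\kappa_i=\kappa(e_i)$ and, for $\kappa_3\neq0$, define
$$s=(\kappa_1,\,0,\,0,\,-\kappa_2\kappa_3,\,\kappa_3^2),\qquad a=e_2-\frac{\kappa_2}{\kappa_3}\,e_3,$$
where $s$ is given in the dual basis. These maps are equivariant and solve (\ref{star}), with $\L_s=\K_\kappa=\bF e_1$. Equation (\ref{solve}) yields
$$\D=-\frac{e_2\wedge e_3}{\kappa_3}+\frac{e_2\wedge e_5}{2\kappa_3^2}+\frac{e_3\wedge e_4}{\kappa_3^2}+\frac{\kappa_2\,e_3\wedge e_5}{2\kappa_3^3}.$$

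\section{Generalization to Poisson-Lie groups}

Formula (\ref{dirac}) also removes the splitting assumptions from the reduction of \cite{EEM,F}. Let $K\subset L\subset A$ be a chain of connected Poisson-Lie groups, where $A$ is coboundary with constant $r$-matrix $R$. Let $p:L^\vee\to K^\vee$ be the Poisson homomorphism of the dual groups. For a function on a group, let $d^l$ and $d^r$ be the gradients defined by left and right multiplication.

We use the following facts from \cite{F}, equations (2.2), (2.3) and (4.2). The Hamiltonian vector field of a function $f$ on $L^\vee$ is, up to sign, the dressing vector field of $d^lf\in\L$. A map $r:U\to\A\wedge\A$, with $U\subset L^\vee$ open, is a Poisson-Lie dynamical $r$-matrix if and only if the following bracket on $U\times A\times U=\{(\tilde\lambda,g,\hat\lambda)\}$ is Poisson:
\begin{gather*}
\{\psi_1,\psi_2\}=\langle d^r\psi_1\otimes d^r\psi_2,R+r(\hat\lambda)\rangle-\langle d^l\psi_1\otimes d^l\psi_2,R+r(\tilde\lambda)\rangle,\\
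\{\psi,f(\hat\lambda)\}=\langle d^r\psi,d^lf(\hat\lambda)\rangle,\qquad
\{\psi,f(\tilde\lambda)\}=\langle d^l\psi,d^lf(\tilde\lambda)\rangle .
\end{gather*}
Here $\psi,\psi_i$ are functions on $A$. The variables $\hat\lambda$ and $\tilde\lambda$ commute, and they carry the bracket of $L^\vee$ and its negative, respectively.

\begin{proposition}\label{p2}
Let $s:V\to U$ be a section of $p$ over an open set $V\subset K^\vee$, equivariant for the dressing actions of $\K$. Suppose that the dressing stabilizer of each $s(\kappa)$ in $\L$ is contained in $\K$. For local independent constraints $\chi_\alpha$ defining $s(V)$, put $M_\alpha=d^l\chi_\alpha$ and $\C_{\alpha\beta}=\{\chi_\alpha,\chi_\beta\}$ on $s(V)$. Then $\C$ is invertible, and (\ref{dirac}) maps Poisson-Lie dynamical $r$-matrices for $L\subset A$ to those for $K\subset A$.
\end{proposition}

\begin{proof}
For a function $f$ on $V$ we have $d^l(f\circ p)=(d^lf)\circ p\in\K$. Since the dressing fields of $\K$ are tangent to $s(V)$, it follows that $\{f\circ p,\chi_\alpha\}=0$ there.

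Suppose that $c^\alpha\C_{\alpha\beta}=0$ at some point. The Hamiltonian vector of $c^\alpha\chi_\alpha$ at that point annihilates all $\chi_\beta$ and all $f\circ p$, so it vanishes. Hence $c^\alpha M_\alpha\in\K$. But the $M_\alpha$ are independent modulo $\K$, because $s$ is a section. Thus $c=0$, and $\C$ is invertible.

Impose the constraints on both $\hat\lambda$ and $\tilde\lambda$. The Dirac bracket leaves unchanged all brackets that involve a function $f\circ p$. In $\{\psi_1,\psi_2\}$ it adds $(\C^{-1})^{\alpha\beta}M_\alpha\otimes M_\beta$ to $r$ in both terms. So it has the form displayed above for $K\subset A$, with the $r$-matrix (\ref{dirac}), and it satisfies the Jacobi identity.
\end{proof}

\section{Discussion}

We have shown that the pairs $\K\subset\L$ admitting a reduction are exactly those that satisfy (\ref{star}) generically, and that a reduction loses no local information. Remark 3.5 of \cite{F} observes that the reductive splitting is necessary. That remark concerns constraint surfaces that are subspaces or subgroups, and so it is consistent with our results.

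Several ingredients have precedents. The symplectic description of the second term in (\ref{oldr}) is due to Xu \cite{Xu}. The form (\ref{Om}) is a variant of the standard cross-section and coupling constructions \cite{GS}. Under (\ref{old}), the fact that $r$ solves the CDYBE whenever $r^*$ does is noted in \cite{EE}, and for Cartan subalgebras in \cite{EV}. Arbitrary gauge slices are known to produce generalized dynamical $r$-matrices over Poisson manifolds \cite{XX}, whereas we require an ordinary one over $\K^*$. The role of stabilizers in (\ref{star}) is natural in view of the description of dynamical $r$-matrices by shifted Poisson morphisms \cite{Saf}. After Proposition \ref{p1}, the local classification at a point whose stabilizer has an invariant complement becomes a problem at the origin, where the formal theory of \cite{ES} is available under the hypotheses made there.

Three limitations should be stated. First, at a prescribed non-generic point whose stabilizer has no invariant complement, Theorems \ref{t2} and \ref{t3} characterize existence by a linear differential system, but we have no finite algebraic test. Second, failure of (\ref{star}) excludes a general reduction procedure, not individual solutions for $\K\subset\A$; the zero $r$-matrix always exists. Third, for Poisson-Lie groups we proved only sufficiency.

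All the $r$-matrices $\D$ of Theorem \ref{t2} are symplectic in the terminology of \cite{AC}. It would be interesting to extend the quantum composition formula of that paper from the splittings (\ref{old}) to every pair satisfying (\ref{star}).

\end{document}
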